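# Stable periodic orbits created by a weak breaking of the 1:2 spatial resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the amplitude PDEs for two steady instabilities whose wavenumbers miss the ratio 1:2 by a small amount $q$. Dawes, Postlethwaite and Proctor observed numerically that the robust heteroclinic cycle of the resonant problem gives way to a periodic orbit, and estimated its period by a linear argument. We prove that the return map of the PDEs converges, as $q\to0$, to a planar map.

When the short-wavelength mode diffuses more slowly than the long-wavelength mode, this generically yields a stable orbit, periodic up to a symmetry, which converges to the cycle. We determine its period up to a vanishing error, its modulation amplitude and its Floquet multipliers. Equal diffusivities form a borderline case. There we construct periodic orbits whose modulation does not vanish with $q$, and show that they can be either stable or unstable.

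*Keywords:* mode interaction; symmetry; heteroclinic cycle; modulational instability; return map

## 1 Introduction

A pattern-forming system may become unstable to two wavelengths at once. If the wavenumbers are in the ratio 1:2, the modes couple at quadratic order, and the dynamics can be time-dependent even though both instabilities are steady. Exact resonance leads to ODEs, studied by Dangelmayr [2], Proctor & Jones [3], Armbruster et al. [4] and Porter & Knobloch [5]. These ODEs have an attracting robust heteroclinic cycle. The short-wavelength pattern jumps repeatedly by half its wavelength, and the pauses between jumps grow without bound.

Dawes, Postlethwaite & Proctor [1] introduced a wavenumber mismatch $q$ and allowed long-scale modulations. In simulations with equal diffusivities they found a periodic orbit near the cycle. Let $\lambda$ be the expanding eigenvalue on the cycle, $B_0$ the amplitude of its equilibria, and $\ell=2\pi/L$ the smallest sideband wavenumber in a domain of length $L$. By requiring a linear sideband to return with unit gain, they estimated the time between jumps as

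$$
T\sim\frac{1}{\lambda-\ell^2}\log\frac{B_0}{2\ell q}. \tag{1}
$$

This argument neglects the jumps themselves. It does not show that the orbit exists, fix its amplitude or decide its stability.

Later work on these equations includes the Turing-type instabilities caused by unequal diffusivities [6]; for the rigorous theory of resonant amplitude equations see [7] and the references there. Symmetry-breaking perturbations of such cycles have been analysed in ODEs [8,9]. In reaction–diffusion systems, Lin [10] constructed modulated periodic orbits near a homogeneous homoclinic loop, close to the point where the first sideband is neutral. Sideband instabilities of homogeneous oscillations near loops and cycles are studied in [11,12]. To our knowledge, existence of the orbit seen in [1] has not been proved for any parameter values.

In this paper we construct the orbit in the PDEs. Let $c$ be the ratio of the diffusivities, and suppose that $r=\ell^2/\lambda<1$.

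For $0<c<1$ we show that a stable orbit exists for all small $q$, provided that three coefficients $K_1,\Phi_1,M_1$, defined by linear ODEs, are non-zero. Near the codimension-two point this proviso holds for almost all parameter values. The time between jumps is

$$
T=\frac{1}{\lambda-\ell^2}\log\frac{1}{|K_1|q}+o(1),
$$

and the modulation has size $q^{(1-c)r/(2(1-r))}$. Two non-trivial Floquet multipliers tend to the roots of

$$
\Lambda^2-(1+c)r\,\Lambda+1-(1-c)r=0, \tag{2}
$$

and all the others tend to zero.

For $c=1$, the case treated in [1], the roots of (2) have modulus one. We give a nonlinear criterion for existence and stability, and verify it near the stability boundary of the cycle. The resulting orbit is stable when $r$ is near $1$ and unstable when $r$ is small. Its modulation does not tend to zero with $q$.

The ingredient missing from (1) is the phase of the short-wavelength mode. Each jump leaves a modulation in this phase, which diffuses away slowly. At the next jump, what remains of it interacts with the sideband to produce a homogeneous disturbance. That disturbance sets the length of the following pause.

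Sections 2 and 3 describe the equations and the cycle. In section 4 we analyse one pause, and in section 5 we derive the return map. Its coefficients are evaluated in section 6 and applied in section 7. Section 8 discusses what remains open, and an appendix contains two limiting calculations.

## 2 Model equations and symmetries

The equations of [1] are

$$
\begin{aligned}
A_t&=gA+\bar AB+2iqA_X+A_{XX}, & g&=\mu-a_1|A|^2-b_1|B|^2,\\
B_t&=hB-A^2+cB_{XX}, & h&=\mu_2-a_2|B|^2-b_2|A|^2.
\end{aligned} \tag{3}
$$

We impose period $L$ in $X$. The parameter $\mu$, which is $\mu_1-q^2$ in [1], is held fixed as $q\to0$. Since $X\to-X$ reverses the sign of $q$, we take $q>0$.

With $A=u+iv$ and $B=x+iy$ we have

$$
\begin{aligned}
u_t&=u_{XX}+(g+x)u+vy-2qv_X, & x_t&=cx_{XX}+hx-u^2+v^2,\\
v_t&=v_{XX}+(g-x)v+uy+2qu_X, & y_t&=cy_{XX}+hy-2uv.
\end{aligned} \tag{4}
$$

Write $Z=(u,v,x,y)$, $p=(u,x)$, $w=(v,y)$, $D=\operatorname{diag}(1,c)$ and $\mathbf e=(1,0)$. Evaluating $g$ and $h$ at $w=0$, define

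$$
f(p)=\begin{pmatrix}(g+x)u\\ hx-u^2\end{pmatrix},\qquad
H(p)=\begin{pmatrix}g-x&u\\-2u&h\end{pmatrix}.
$$

The phase space is $H^1$, with norm $\|\cdot\|$, and $\langle\cdot\rangle$ denotes a spatial average. The letter $\gamma$ denotes a small positive constant that may decrease from line to line.

The equations commute with the translations $\tau_s:Z(X)\mapsto Z(X+s)$, with the rotations $R_\theta(A,B)=(e^{i\theta}A,e^{2i\theta}B)$, whose generator we call $\mathcal R$, and with the reflection

$$
m:(u,v,x,y)(X)\mapsto(u,-v,x,-y)(-X).
$$

Successive jumps will be related, up to signs and a small drift, by

$$
\Theta=R_{-\pi/2}\tau_{L/4}:(u,v,x,y)(X)\mapsto(v,-u,-x,-y)(X+L/4).
$$

We call a solution *stable* if it attracts all nearby $L$-periodic solutions exponentially, modulo time shifts, translations and rotations.

## 3 Non-modulational dynamics near $\mu=\mu_2=0$

Let $a_2,\mu_2>0$, and put $B_0=\sqrt{\mu_2/a_2}$ and $\mu_*=b_1B_0^2$. The pure modes $P_\pm$ are given by $A=0$, $B=\pm B_0$. The homogeneous growth rates of $(u,v,x,y)$ at $P_-$ are $(-\lambda_s,\lambda,-2\mu_2,0)$, where

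$$
\lambda=B_0+\mu-\mu_*,\qquad \lambda_s=\lambda+\delta,\qquad \delta=2(\mu_*-\mu).
$$

At $P_+$ the roles of $u$ and $v$ are exchanged. The cycle attracts in the ODEs when $\delta>0$ [3,4]. Our standing hypothesis is the following.

**(H)** We have $\delta>0$, $0<\ell^2<\lambda$ and $0<c\le1$. The planar system $\dot p=f(p)$ has an orbit $\Gamma=(u_0,x_0)$ from $P_+$ to $P_-$ with $u_0>0$.

We normalise $\Gamma$ by $u_0\sim e^{\lambda t}$ as $t\to-\infty$, and write

$$
\kappa=\ell^2,\qquad \nu=\lambda-\kappa,\qquad r=\kappa/\lambda,\qquad d=(1-c)\kappa .
$$

The existence of $\Gamma$ near the codimension-two point is known [3,4]. We give a short proof because we need two further inequalities. Fix $C_0>|b_1|/a_2$.

**Lemma 1.** *If $\mu_2$ is small and $|\mu|\le C_0\mu_2$, then $\Gamma$ exists. Along it, with $\rho^2=u_0^2+x_0^2$,*

$$
\rho^2+3x_0g>0,\qquad \rho^2+x_0(g-h)>0. \tag{5}
$$

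*Proof.* Put $(x,u)=\rho(\cos\vartheta,\sin\vartheta)$. While $|\rho-B_0|\le B_0/2$ we have $g,h=O(B_0^2)$, so

$$
\dot\vartheta=\sin\vartheta\,[\rho+(g-h)\cos\vartheta]\ge\tfrac14B_0\sin\vartheta,\qquad
\dot\rho=a_2\rho(B_0^2-\rho^2)+O(B_0^3\sin^2\vartheta).
$$

Hence $\frac{d}{dt}|\rho-B_0|\le CB_0^2\dot\vartheta$. On the unstable manifold of $P_+$ it follows that $\rho=B_0+O(B_0^2)$ for all time, that $\vartheta\to\pi$, and that $\rho\to B_0$. Both expressions in (5) equal $B_0^2+O(B_0^3)$. ∎

## 4 Passage near the pure mode

### 4.1 Scalings

Let $T$ be large and set $q=Qe^{-\nu T}$, with $Q$ of order one. During a jump along $\Gamma$, we give the Fourier components of $Z$ the sizes $e^{-\mathsf bT}$, where $\mathsf b$ is the following diagonal operator.

| $\mathsf b$ | constant | $\cos k\ell X$, $k\ge1$ | $\sin k\ell X$ |
|---|---|---|---|
| $u,x$ | $0$ | $d/2$ | $d/2+c\kappa$ |
| $v,y$ | $\lambda$ | $\nu+d/2+c\kappa$ | $\nu+d/2$ |

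At the next jump the corresponding operator is $\mathsf a=\Theta^{-1}\mathsf b\Theta$. Both operators are scalar on each of finitely many classes of modes, distinguished by the field, the type of function and the parity of $k$. We split each monomial in (4) according to the classes of its factors (inputs) and of its value (output).

**Lemma 2.** *For every non-zero term, the value of $\mathsf b$ on the output is at most the sum of its values on the inputs. Here a factor $q$ counts as an input with value $\nu$. The same holds for $\mathsf a$.*

*Proof.* We write $\mathsf b$ as a sum of two parts. The first is $\nu$ on $v,y$ and zero on $u,x$. It satisfies the inequality because every term in the $v$ and $y$ equations contains $v$, $y$ or $q$.

The second part depends on parity under $m$. It is $0$ on even constants, $\kappa$ on odd constants, $d/2$ on even non-constant modes, and $d/2+c\kappa$ on odd non-constant modes. An odd output needs an odd input, and a non-constant output needs a non-constant input. Since $\kappa\ge c\kappa$, this settles every case except an odd constant output produced by an odd non-constant input. In that case there must be a second non-constant input, and the sum is at least $d+c\kappa=\kappa$.

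The statement for $\mathsf a$ follows because $\Theta$ is a symmetry. ∎

To allow for drift, we add to the right-hand side of (4) the term

$$
e^{t-T}\left(\chi_1e^{-c\kappa T}\partial_X+\chi_2e^{-\lambda T}\mathcal R\right)Z,\qquad 0\le t\le T. \tag{6}
$$

Translations and rotations commute with the flow, so (6) only moves $Z(T)$ by a small element of the symmetry group. The operator $\partial_X$ changes $\mathsf a$ and $\mathsf b$ by at most $c\kappa$, and all their values lie in $[0,\lambda]$. Thus the bracket in (6) also satisfies Lemma 2, when its prefactors count as inputs with values $c\kappa$ and $\lambda$.

We now interpolate between the two scalings by setting

$$
z(t)=e^{\mathsf at+\mathsf b(T-t)}\,(Z(t)-P_-).
$$

Both $\mathsf a$ and $\mathsf b$ vanish on $P_-$. By Lemma 2,

$$
\dot z=\mathcal Lz+\sum_j e^{-\alpha_jt-\beta_j(T-t)}N_j(z;Q,\chi),\qquad \alpha_j,\beta_j\ge0. \tag{7}
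$$

The sum is finite, and the $N_j$ are polynomial maps $H^1\to L^2$ that do not depend on $T$. The exponents $\alpha_j$ and $\beta_j$ are the excesses in Lemma 2 for $\mathsf a$ and $\mathsf b$. The drift terms have an extra $1$ in $\beta_j$.

The operator $\mathcal L$ is the linearisation at $P_-$ for $q=0$, plus $\mathsf a-\mathsf b$, whose values are as follows.

| $\mathsf a-\mathsf b$ | constant | cos, $k$ odd | sin, $k$ odd | cos, $k$ even | sin, $k$ even |
|---|---|---|---|---|---|
| $u$ | $\lambda$ | $\nu$ | $\nu$ | $\nu+c\kappa$ | $\nu-c\kappa$ |
| $v$ | $-\lambda$ | $-\nu$ | $-\nu$ | $-\nu-c\kappa$ | $-\nu+c\kappa$ |
| $x$ | $0$ | $c\kappa$ | $-c\kappa$ | $0$ | $0$ |
| $y$ | $0$ | $-c\kappa$ | $c\kappa$ | $0$ | $0$ |

Write $z=(z_p,z_w)$. Two properties can be read off from this table and (4).

**(P1)** On $z_p$, the eigenvalues of $\mathcal L$ are at most $-\min(\delta,2\mu_2)$. On $z_w$ they are at most $-2c\kappa$, apart from the five-dimensional kernel

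$$
E=\{v=\zeta_1+\zeta_2\sin\ell X+\zeta_4\cos\ell X,\quad y=\zeta_3\sin\ell X+\zeta_5\}.
$$

**(P2)** Consider the terms with $\beta_j=0$. In the $z_p$ equation they depend only on $z_p$ and are at least quadratic. In the $z_w$ equation they contain exactly one of $v,y,Q$, and at least one factor from $z_p$.

### 4.2 The reduced equations

Put $\hat Z=e^{\mathsf bT}Z$ in (4), let $T\to\infty$, and drop the hats on components. The terms that survive are those with equality in Lemma 2.

For $c<1$, with tildes denoting parts of mean zero, we obtain

$$
\begin{aligned}
\langle p\rangle_t&=f(\langle p\rangle), &
\tilde p_t&=D\tilde p_{XX}+f'\tilde p,\\
\tilde w_t&=D\tilde w_{XX}+H\tilde w+2Q\tilde u_X\mathbf e, &
\langle w\rangle_t&=H\langle w\rangle+\langle(H'\tilde p)\tilde w\rangle,
\end{aligned} \tag{8}
$$

where $f',H,H'$ are evaluated at $\langle p\rangle$.

For $c=1$, the part of $\hat Z$ that is even under $m$ satisfies

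$$
p_t=p_{XX}+f(p),\qquad w_t=w_{XX}+H(p)w+2Qu_X\mathbf e. \tag{9}
$$

The odd part satisfies the linearisation of (9) about the even part.

These reduced equations describe both ends of (7). Dropping the terms with $\beta_j>0$ gives a *forward equation*, solved by

$$
z^+(t)=e^{(\mathsf a-\mathsf b)t}(\hat Z(t)-P_-).
$$

Dropping instead the terms with $\alpha_j>0$ gives a *backward equation* in $s=t-T$. When $\chi=0$ it is solved by

$$
z^-(s)=\Theta^{-1}e^{(\mathsf b-\mathsf a)s}(\hat Z(s)-P_+).
$$

In each formula $\hat Z$ is a solution of the reduced equations.

### 4.3 Convergence to the reduced dynamics

We match solutions on two half-lines, as is usual in homoclinic bifurcation theory. Complex data are allowed, so that estimates for derivatives will follow from Cauchy's formula.

**Lemma 3.**

*(a) Suppose that, for some data $(z(0),Q)$, the solution $z^+$ exists for $t\ge0$ and $z_p^+\to0$. Then for all nearby complex data, $z^+=\zeta+O(e^{-\gamma t})$, where $\zeta\in E$ depends analytically on the data.*

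*(b) For each $\zeta\in E$, the backward equation has a unique solution with $z^-=\zeta+O(e^{\gamma s})$ as $s\to-\infty$. It is analytic in $(\zeta,Q,\chi)$.*

*(c) Suppose that the solution in (b), with $\zeta$ taken from (a), extends to $s=0$. Then the solution of (7) satisfies*

$$
z(t)=z^+(t)+z^-(t-T)-\zeta+O(e^{-\gamma T}), \tag{10}
$$

*uniformly for $0\le t\le T$ and for $(z(0),Q,\chi)$ in a complex neighbourhood independent of $T$.*

*Proof.* (a) By (P1) and (P2), the equation for $z_p^+$ is closed and its zero solution is exponentially stable. Thus $z_p^+=O(e^{-\gamma t})$ on a neighbourhood of the given data. The remaining equation is linear in $z_w^+$, of the form

$$
\dot z_w^+=\mathcal Lz_w^++O\big(e^{-\gamma t}(1+\|z_w^+\|)\big).
$$

By (P1) its solution is bounded and converges exponentially to a point of $E$. The convergence is locally uniform, so the limit is analytic.

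(b) Let $N_0$ be the sum of the terms with $\alpha_j=\beta_j=0$. It contains no spatial derivatives. By (P2), $N_0(\zeta)=0$, and $N_0'(\zeta)$ maps $z_p$ into $z_w$ and annihilates $z_w$. The operator $\mathcal L_\zeta=\mathcal L+N_0'(\zeta)$ is therefore block triangular, and (P1) gives

$$
\|e^{\mathcal L_\zeta t}\|_{H^1\to H^1}\le C,\qquad
\|e^{\mathcal L_\zeta t}\|_{L^2\to H^1}\le C(1+t^{-1/2}). \tag{11}
$$

The difference $\varepsilon=z^--\zeta$ satisfies

$$
\dot\varepsilon=\mathcal L_\zeta\varepsilon+O(\|\varepsilon\|^2)+O(e^{2\gamma s}).
$$

For $s_0$ sufficiently negative, variation of constants from $-\infty$ is a contraction in the norm $\sup_{s\le s_0}e^{-\gamma s}\|\varepsilon(s)\|$.

(c) Let $z^0=z^+(t)+z^-(t-T)-\zeta$. For $t\le T/2$, both $z^--\zeta$ and the terms with $\beta_j>0$ are $O(e^{-\gamma T/2})$. For $t\ge T/2$, the same is true of $z^+-\zeta$ and the terms with $\alpha_j>0$. Since $\mathcal L\zeta=N_0(\zeta)=0$, the residual of $z^0$ in (7) is $O(e^{-\gamma T/2})$ in $L^2$.

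The linearisation of (7) at $z^0$ is $\mathcal L_\zeta+O(e^{-\gamma t}+e^{-\gamma(T-t)})$. As long as $\varepsilon=\|z-z^0\|\le1/T$, (11) therefore gives

$$
\varepsilon(t)\le CTe^{-\gamma T/2}+C\int_0^t\big(1+(t-s)^{-1/2}\big)\sigma(s)\varepsilon(s)\,ds,
$$

where $\sigma(s)=e^{-\gamma s}+e^{-\gamma(T-s)}+1/T$. Both $\sigma$ and $\int_0^T\sigma$ are bounded independently of $T$. Hölder's inequality yields

$$
\varepsilon(t)^3\le C(Te^{-\gamma T/2})^3+C\int_0^t\sigma\varepsilon^3\,ds.
$$

By Gronwall's inequality, $\varepsilon\le CTe^{-\gamma T/2}\ll1/T$. The estimate therefore persists up to $t=T$. ∎

## 5 The return map near the heteroclinic cycle

### 5.1 Entry and exit data

We call the vector $\zeta$ of Lemma 3(a) the *exit data* of a reduced solution. Its *entry data* are

$$
n=\lim_{t\to-\infty}e^{(\mathsf b-\mathsf a)t}(\hat Z-P_+)\in\Theta E,
$$

with coordinates defined by

$$
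u=n_1+n_2\cos\ell X+n_4\sin\ell X,\qquad y=n_3\cos\ell X+n_5 .
$$

By Lemma 3(b), the entry data determine the solution. We denote its value at $t=0$ by $\mathcal Z(n,Q)$.

Take $n=(1,\eta,\phi,0,0)$. Here $\eta$ is the sideband amplitude and $\phi$ is the phase modulation. The component $p$ depends only on $\eta$, and we call $\eta$ *admissible* if $p$ exists for all time and tends to $P_-$. For $c<1$ every $\eta$ is admissible, since $\langle p\rangle=\Gamma$ and the other equations are linear. For $c=1$ the admissible values form an open set containing zero, since $P_-$ is a sink of the first equation in (9).

For admissible $\eta$, both $u$ and $\tilde p$ obey linear equations whose coefficients converge exponentially to those at $P_-$. Consequently

$$
\|u\|=O(e^{-\lambda_st}),\qquad \|\tilde p\|=O(e^{-(c\kappa+\gamma)t}).
$$

The second table of section 4.1 then shows that $z_p^+\to0$, so Lemma 3(a) applies.

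The even part of $w$ under $m$ is proportional to $Q$, and its odd part is proportional to $\phi$. The exit data therefore have the form

$$
\zeta_1=\phi M(\eta),\qquad \zeta_2=QK(\eta),\qquad \zeta_3=Q\Phi(\eta). \tag{12}
$$

The functions $K,\Phi,M$ are analytic. The symmetry $\tau_{L/2}$ shows that they are odd.

All nearby entry data are reached from these by symmetry. A time shift by $t_0$ multiplies both $n$ and $\zeta$ componentwise by

$$
(e^{\lambda t_0},\,e^{\nu t_0},\,e^{-c\kappa t_0},\,e^{\nu t_0},\,1).
$$

The small translations and rotations in (6) have limits $I+\chi_1\mathcal D_1+\chi_2\mathcal D_2$ in the scaled variables. Here $\mathcal D_1$ is $\partial_X$ acting on the even part under $m$, and $\mathcal D_2$ is $\mathcal R$ acting on $\ker\mathsf b$. These limits are symmetries of the reduced equations. They leave the first three entry and exit data unchanged, and add

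$$
(-\ell\chi_1n_2,\;2B_0\chi_2)\ \text{ to }(n_4,n_5),\qquad
(\ell\chi_1\zeta_2,\;-2B_0\chi_2)\ \text{ to }(\zeta_4,\zeta_5). \tag{13}
$$

### 5.2 The planar map

Fix an admissible $\eta>0$ with $K\Phi M\ne0$, and take $\phi,Q>0$. The first three coordinates of $\Theta\zeta$ are $(\zeta_1,\zeta_2,-\zeta_3)$. The symmetries $R_\pi$, $\tau_{L/2}$ and $m$ commute with $\mathsf b$, and multiply $(n_1,n_2,n_3)$ by $(-,-,+)$, $(+,-,-)$ and $(+,+,-)$ respectively. We can therefore choose a product $S$ of them such that $\Theta_*=S\Theta$ makes all three coordinates positive. This product contains $m$ exactly when $K\Phi M>0$.

Solve (7) with $z(0)=\hat Z-P_-$, and define

$$
F_T(\hat Z,Q,\chi)=\Theta_*(P_-+z(T)).
$$

This is the time-$T$ map of (3), followed by a symmetry and conjugated by $e^{\mathsf bT}$. Lemma 3 and Cauchy's estimates give, locally in $C^1$,

$$
F_T=F_\infty+O(e^{-\gamma T}),\qquad
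F_\infty=\mathcal Z\big(n'(\hat Z,Q,\chi),Q\big). \tag{14}
$$

Here $n'$ is $\Theta_*\zeta$, with its last two coordinates shifted by $\pm\ell\chi_1n_2'$ and $\pm2B_0\chi_2$.

The map $F_\infty$ thus factors through the five-dimensional map $n\mapsto n'$. Write

$$
(n_1,n_2,n_3)=(e^{\lambda t_0},\,\eta e^{\nu t_0},\,\phi e^{-c\kappa t_0}).
$$

Then (12) gives $t_0'=t_0+\lambda^{-1}\log(\phi|M(\eta)|)$, together with the planar map

$$
\boxed{\;\eta'=Q|K(\eta)|\,\big(\phi|M(\eta)|\big)^{r-1},\qquad
\phi'=Q|\Phi(\eta)|\,\big(\phi|M(\eta)|\big)^{cr}.\;} \tag{15}
$$

By (13), the remaining coordinates satisfy

$$
n_4'=\pm(n_2'/n_2)\,n_4+\cdots,\qquad n_5'=\pm n_5+\cdots,
$$

where the omitted terms do not depend on $n_4,n_5$. The minus signs occur when $S$ contains $m$.

### 5.3 Existence of periodic orbits

We solve $F_T(\hat Z,Q,\chi)=\hat Z$ for $(\hat Z,Q,\chi)$, subject to the three phase conditions $n_1'=1$, $n_4'=n_5'=0$. For $T=\infty$, the last two conditions determine $\chi$ uniquely, and the remaining equations are

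$$
\phi|M(\eta)|=1,\qquad Q|K(\eta)|=\eta,\qquad Q|\Phi(\eta)|=\phi. \tag{16}
$$

Eliminating $\phi$ and $Q$ gives

$$
\eta\,|\Phi(\eta)M(\eta)|=|K(\eta)|. \tag{17}
$$

Write $K^\circ=\eta K'/K$, and similarly for $\Phi$ and $M$. In logarithmic variables the Jacobian determinant of (16) is $\pm(1-K^\circ+\Phi^\circ+M^\circ)$. This is non-zero exactly when the root of (17) is simple.

At a simple root, the linearisation of the full limiting problem is therefore injective. Up to sign it is the identity plus an operator of finite rank, so it is invertible. By (14) and the implicit function theorem there is a solution for every large $T$. It is continuous in $T$ and lies within $O(e^{-\gamma T})$ of the limiting solution. The function $q=Q(T)e^{-\nu T}$ takes every small positive value.

### 5.4 Floquet multipliers

The monodromy operator $\partial_{\hat Z}F_T$ converges in norm to the finite-rank operator $\partial_{\hat Z}F_\infty$. The non-zero eigenvalues of the latter are those of the five-dimensional map. By section 5.2 these are $1,\pm1,\pm1$ and the eigenvalues of (15). At the fixed point, in logarithmic variables, (15) has Jacobian

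$$
\mathcal M=\begin{pmatrix}K^\circ-(1-r)M^\circ&-(1-r)\\ \Phi^\circ+crM^\circ&cr\end{pmatrix},
\qquad \det\mathcal M=crK^\circ+(1-r)\Phi^\circ. \tag{18}
$$

For finite $T$, the vectors $Z_t$, $Z_X$ and $\mathcal RZ$ are exact eigenvectors, with eigenvalues $1,\pm1,\pm1$. They are independent, because the solution is neither a relative equilibrium nor homogeneous, and $\langle B\rangle\ne0$ at $t=T/2$. Of the remaining multipliers, two tend to the eigenvalues of $\mathcal M$ and the rest tend uniformly to zero.

These remaining multipliers form the spectrum of the Poincaré map on a slice transverse to the three symmetry directions. They determine nonlinear stability in the standard way [13, ch. 8]. We have proved the following.

**Theorem 1.** *Assume (H). Let $\eta_*>0$ be an admissible simple root of (17), with $K(\eta_*)\ne0$. For every sufficiently small $q>0$, (3) has a spatially modulated solution with $Z(t+T)=GZ(t)$, where $G$ is a symmetry and*

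$$
T=\frac1{\lambda-\ell^2}\log\frac{\eta_*}{q\,|K(\eta_*)|}+O(q^\gamma).
$$

*If $K\Phi M>0$ at $\eta_*$, then $G$ is a reflection and the solution has period $2T$. Otherwise $G$ combines a translation and a rotation, and $G^4\to I$ as $q\to0$.*

*The solution is stable if both eigenvalues of $\mathcal M$ lie inside the unit circle. It is unstable if one lies outside.*

## 6 The coefficients of the return map

### 6.1 Linear problems along the connection

For $c<1$, the solution of (8) with entry data $(1,\eta,\phi,0,0)$ is

$$
p=\Gamma+\eta\psi\cos\ell X,\qquad
w=Q\eta\,\omega\sin\ell X+\phi Y\cos\ell X+\eta\phi V.
$$

With coefficients evaluated on $\Gamma$, and with conditions imposed as $t\to-\infty$,

$$
\begin{aligned}
\dot\psi&=(f'-\kappa D)\psi, & &\psi\sim e^{\nu t}\mathbf e,\\
\dot\omega&=(H-\kappa D)\omega-2\ell\psi_u\mathbf e, & &\omega\to0,\\
\dot Y&=(H-\kappa D)Y, & &Y\sim e^{-c\kappa t}(0,1),\\
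\dot V&=HV+\tfrac12(H'\psi)Y, & &V_v=o(e^{-\lambda t}),\ V_y\to0.
\end{aligned} \tag{19}
$$

Thus $(K,\Phi,M)=\eta\,(K_1,\Phi_1,M_1)$, where

$$
K_1=\lim_{t\to\infty}e^{-\nu t}\omega_v,\qquad
\Phi_1=\lim_{t\to\infty}e^{c\kappa t}\omega_y,\qquad
M_1=\lim_{t\to\infty}e^{-\lambda t}V_v. \tag{20}
$$

The variation-of-constants integrals that define these numbers converge exponentially, locally uniformly in the parameters. The numbers are therefore analytic in $(\mu,\ell,c)$, up to and including $c=1$. Expanding (9) in $\eta$ shows that at $c=1$ they equal $K'(0)$, $\Phi'(0)$ and $M'(0)$.

At $c=1$ two of them reduce to quadratures. Let $J(w)=2x_0v-u_0y$, and let $W$ solve $\dot W=(g-x_0+h)W$ with $W\sim e^{\lambda t}$ as $t\to+\infty$. Direct differentiation shows that

$$
\dot w=Hw+\varphi\quad\Longrightarrow\quad
\frac{d}{dt}\frac{J(w)}{W}=\frac{J(\varphi)}{W}. \tag{21}
$$

For $w=e^{\kappa t}\omega$ and $w=V$, the quotient $J(w)/W$ tends to zero at $-\infty$. At $+\infty$ it tends to $-2B_0K_1$ and $-2B_0M_1$ respectively.

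Since $\psi=e^{-\kappa t}\dot\Gamma/\lambda$ when $c=1$, we obtain

$$
K_1=\frac{2\ell}{B_0\lambda}\int_{\mathbb R}\frac{x_0\dot u_0}{W}\,dt
=\frac{2\ell}{3B_0\lambda}\int_{\mathbb R}\frac{u_0(\rho^2+3x_0g)}{W}\,dt. \tag{22}
$$

The second equality uses $\frac{d}{dt}(u_0x_0/W)=u_0(2x_0^2-u_0^2)/W$.

Next, $w_0=(u_0,2x_0)$ solves $\dot w_0=Hw_0$, so $Y=e^{-\kappa t}w_0/(2B_0)$. Applying (21) to $\dot w_0$ gives $J(\dot Hw_0)/W=\frac{d}{dt}[J(\dot w_0)/W]$. An integration by parts then yields

$$
M_1=-\frac{\kappa}{2B_0^2\lambda}\int_{\mathbb R}e^{-2\kappa t}\,\frac{u_0\,[\rho^2+x_0(g-h)]}{W}\,dt. \tag{23}
$$

The boundary terms vanish because $2\kappa<\lambda+\lambda_s$. Under the hypotheses of Lemma 1, (5) shows that $K_1>0$ and $M_1<0$ at $c=1$. This includes the endpoint $\mu=\mu_*$.

### 6.2 Behaviour near the stability boundary of the cycle

Keep $c=1$, take $\mu_2$ as in Lemma 1, fix $\kappa<B_0$, and let $\delta\downarrow0$. The contraction in Lemma 3(b) is uniform in $\delta$. Indeed, at $\delta=0$ the bounds (11) lose only a factor $1+t$, which the exponential weight absorbs. The sink $P_-$ of the $p$ equation also attracts at a uniform rate.

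Take $Q=1$ and $\phi=0$. Uniformly in $\delta$, and for $\eta$ in a fixed complex disc, (9) gives

$$
u=e^{-\lambda_st}\big(U(\eta)+O(e^{-\gamma t})\big),\qquad
v=e^{\nu t}\big(K(\eta)\sin\ell X+O(e^{-\gamma t})\big)
$$

as $t\to\infty$. Here $U$ is even and $U_0=U(0)>0$. The functions $K,U,M$ are analytic on this disc and continuous in $\mu\le\mu_*$.

The component $y$ is odd in $X$ and satisfies $y_t=y_{XX}+hy-2uv$. We have $h=O(e^{-\gamma t})$ and

$$
uv=e^{-(\kappa+\delta)t}\big(UK\sin\ell X+O(e^{-\gamma t})\big),
$$

so $\|y\|=O((1+t)e^{-\kappa t})$. Integrating the equation for its first sine coefficient gives $\Phi=-2UK/\delta+O(1)$. The remainder is odd and analytic in $\eta$, and $K_1\ne0$. Hence

$$
\Phi(\eta)=-\frac{2K(\eta)}{\delta}\big(U(\eta)+\delta\,\mathcal E(\eta)\big), \tag{24}
$$

where $\mathcal E$ is even, analytic and uniformly bounded on a smaller disc. In particular $\Phi_1<0$ for small $\delta$.

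## 7 Stability of the periodic orbit

### 7.1 Unequal diffusivities

For $c<1$ the functions $K,\Phi,M$ are linear. If $K_1\Phi_1M_1\ne0$, then (17) has the simple root

$$
\eta_*=|K_1/(\Phi_1M_1)|^{1/2}.
$$

Since $K^\circ=\Phi^\circ=M^\circ=1$, the characteristic equation of (18) is (2). Its roots lie inside the unit circle, because

$$
0<\det\mathcal M<1,\qquad \operatorname{tr}\mathcal M>0,\qquad
1-\operatorname{tr}\mathcal M+\det\mathcal M=2(1-r)>0.
$$

Both $\mathsf a$ and $\mathsf b$ are at least $d/2$ on non-constant modes. By (10), the modulation is therefore $O(e^{-dT/2})$ at all times, and the spatial average follows the cycle with an error that tends to zero. Also $e^{-\nu T}\sim|K_1|q$.

It remains to check that $K_1\Phi_1M_1$ is generically non-zero. For small $\mu_2$, it is analytic on the connected region

$$
-C_0\mu_2<\mu<\mu_*,\qquad 0<\ell^2<\lambda,\qquad 0<c<1. \tag{25}
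$$

By (22)–(24) it is positive when $\mu$ is near $\mu_*$ and $c$ is then taken near $1$. Its zero set is thus closed and has measure zero.

**Theorem 2.** *Assume (H), $c<1$ and $K_1\Phi_1M_1\neq0$. For all sufficiently small $q>0$, (3) has a stable solution that is periodic up to a symmetry, with*

$$
T=\frac1{\lambda-\ell^2}\log\frac1{|K_1|q}+O(q^\gamma).
$$

*Modulo symmetries, it converges to the heteroclinic cycle as $q\to0$. During a jump,*

$$
p-\langle p\rangle=(|K_1|q)^{\frac{(1-c)r}{2(1-r)}}
\left(\left|\frac{K_1}{\Phi_1M_1}\right|^{1/2}\psi(t)\cos\ell X+o(1)\right).
$$

*Two non-trivial multipliers tend to the roots of (2), and the rest tend to zero.*

*For any $a_1,b_1,b_2$, any $a_2>0$ and all sufficiently small $\mu_2>0$, the hypotheses hold on an open, dense subset of (25) of full measure.*

### 7.2 Equal diffusivities

For $c=1$ and small $\delta$, (24) turns (17) into

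$$
2\eta\,|M(\eta)|\,\big(U(\eta)+\delta\mathcal E(\eta)\big)=\delta.
$$

This has a unique small positive root, which is simple and satisfies

$$
\eta_*^2=\frac{\delta}{2U_0|M_1|}\,(1+O(\delta)). \tag{26}
$$

At this root $K\Phi M>0$, so the orbit is exactly periodic.

To decide stability, expand

$$
K=K_1\eta(1+K_2\eta^2+\cdots),\qquad U=U_0(1+U_2\eta^2+\cdots).
$$

From (18) and (24), as $\delta\to0$,

$$
\operatorname{tr}\mathcal M=2r+o(1),\qquad
\det\mathcal M=1+2\eta_*^2(\Delta+o(1)),\qquad
\Delta=K_2+(1-r)U_2,
$$

where $\Delta$ is evaluated at $\mu=\mu_*$. The eigenvalues are therefore a complex pair. They lie inside the unit circle if $\Delta<0$ and outside if $\Delta>0$. The appendix shows that, for small $\mu_2$,

$$
\Delta\to\tfrac12\quad(r\to0),\qquad \Delta\to-\infty\quad(r\to1). \tag{27}
$$

**Theorem 3.** *Let $c=1$ and $a_2>0$, let $\mu_2>0$ be sufficiently small, and fix $0<\ell^2<B_0$. For every $\mu<\mu_*$ sufficiently close to $\mu_*$, and then for all sufficiently small $q>0$, (3) has a solution of period $2T$. Here $T$ is given by Theorem 1 and $\eta_*$ by (26).*

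*The jumps of this solution converge to the spatially modulated solution of (9) with $\eta=\eta_*$. In particular, the orbit does not converge to the cycle as $q\to0$.*

*There are constants $0<r_1<r_2<1$, independent of $\ell$, $\mu$ and $q$, such that the orbit is stable if $\ell^2>r_2B_0$ and unstable if $\ell^2<r_1B_0$.*

## 8 Discussion and conclusions

We have reduced the dynamics near these orbits to the planar map (15), with errors controlled in the PDEs. No restriction is placed on the number of unstable sidebands, and stability holds for all $L$-periodic perturbations.

The reduction confirms the coefficient of $\log(1/q)$ in the estimate (1) of [1]. The constant inside the logarithm, however, depends on the whole connecting orbit. It is given by (20) when $c<1$. When $c=1$ it also involves the nonlinear amplitude $\eta_*$.

The ratio of diffusivities matters through the factor $1-(1-c)r$ in (2). For $c<1$ the phase modulation survives long enough for an arbitrarily weak sideband to trigger the next jumps, and the return map contracts. For $c=1$ a finite sideband is needed, and stability is decided by nonlinear terms. Thus a stable orbit near the cycle, as reported in [1], does exist at $c=1$ for an open set of parameters. In long domains the corresponding orbit can be unstable.

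Several questions remain open. Our results are local and give no explicit bound on how small $q$ must be. The scalings do not extend to $c>1$, where $d<0$. For $c=1$ away from $\mu=\mu_*$, Theorem 1 applies to any admissible simple root of (17), but we have not shown that one exists. In particular, we have not verified this at the parameter values simulated in [1]. Finally, the change of sign of $\Delta$ suggests a bifurcation to an invariant circle of (15), which we have not analysed.

## Appendix

We prove (27). Throughout, $c=1$ and $\mu=\mu_*$, so that $\lambda=\lambda_s=B_0$. We use the coordinate $\theta=\ell X$. Dividing $w$ by $Q\ell$, which does not affect $K_2$, we write (9) as

$$
p_t=\kappa p_{\theta\theta}+f(p),\qquad
w_t=\kappa w_{\theta\theta}+H(p)w+2u_\theta\mathbf e, \tag{28}
$$

with $p$ even and $w$ odd in $\theta$.

**Long domains.** The Taylor coefficients of the solution in $\eta$, up to third order, contain only harmonics $k\le3$. They satisfy a finite triangular system of ODEs. For $0\le\kappa\le\lambda/4$ they are fixed by

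$$
p=P_++(e^{\lambda t}+\eta e^{\nu t}\cos\theta)\,\mathbf e+O(e^{2\nu t}),\qquad w=O(e^{\nu t})
$$

as $t\to-\infty$. Since $2\nu>\lambda$, the variation-of-constants integrals from $-\infty$ converge uniformly in $\kappa$. As $t\to+\infty$, the time derivatives of $e^{\lambda t}\langle u\rangle$ and $e^{-\nu t}\langle v\sin\theta\rangle$ decay exponentially, again uniformly. Hence $K_2$ and $U_2$ are continuous at $\kappa=0$.

At $\kappa=0$, (28) is solved by

$$
p=\Gamma(t+\tau(\theta)),\qquad w=\tau'(\theta)\,\Omega(t+\tau(\theta)),\qquad e^{\lambda\tau}=1+\eta\cos\theta,
$$

where $\dot\Omega=H\Omega+2\dot u_0\mathbf e$ and $\Omega=O(e^{\lambda t})$ at $-\infty$. The limit of $e^{-\lambda t}v$ is then a fixed multiple of $(e^{\lambda\tau})'=-\eta\sin\theta$, so $K_2=0$. Also

$$
U=U_0\big\langle(1+\eta\cos\theta)^{-1}\big\rangle=U_0\big(1+\tfrac12\eta^2+\cdots\big).
$$

Thus $\Delta\to\frac12$.

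**Domains near the sideband threshold.** For small $\nu$, the equilibrium $(P_+,0)$ of (28) has a two-dimensional centre-unstable manifold. It is as smooth as required in the variables and in $\nu$ [13, ch. 6]. As coordinates on it we use the coefficients in $u=s_0+s_1\cos\theta+\cdots$. The symmetries $R_\pi$ and $\tau_{L/2}$ force

$$
\dot s_0=s_0\big[\lambda+O(s_0^2+s_1^2)\big],\qquad
\dot s_1=s_1\big[\nu-g_3s_1^2+O(s_0^2+s_1^4)\big].
$$

At $\nu=0$ and $s_0=0$, the quadratic response of $x$ is

$$
x-B_0=-\tfrac12(1+b_2B_0)\,s_1^2\left(\frac1{2\mu_2}+\frac{\cos2\theta}{2\mu_2+4\lambda}\right).
$$

Substituting this into the $u$ equation gives

$$
g_3=\tfrac34a_1+(1-2b_1B_0)(1+b_2B_0)\left(\frac1{4\mu_2}+\frac1{8(\mu_2+2\lambda)}\right),
$$

which is positive for small $\mu_2$.

Our solution lies on this manifold, with $s_0\sim e^{\lambda t}$ and $s_1\sim\eta e^{\nu t}$ as $t\to-\infty$. Fix a small $\epsilon>0$. Let $t_*$ be the time at which $s_0=\epsilon$, and let $s_*=s_1(t_*)$. To first order in $\eta$, and uniformly in $\nu$,

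$$
s_1=\eta\,s_0^{\nu/\lambda}\big(1+O(s_0^2)\big).
$$

Integrate the equations for $\log s_0$ and $\log s_1$, using $s_0$ as the independent variable. At order $\eta^2$, the only contributions that are unbounded as $\nu\to0$ come from

$$
\int_0^\epsilon s_0^{2\nu/\lambda-1}\,\frac{ds_0}{\lambda}=\frac1{2\nu}+O(1).
$$

The $\eta^2$ coefficient of $t_*$ is therefore $O(1/\nu)$, and that of $\log(s_*/\eta)$ is $-g_3/(2\nu)+O(1)$.

The subsequent evolution gives

$$
K=e^{-\nu t_*}\tilde K(s_*,\nu),\qquad U=e^{\lambda t_*}\tilde U(s_*,\nu).
$$

The functions $\tilde K$ and $\tilde U$ are respectively odd and even in $s_*$. They are smooth up to $\nu=0$, because $P_-$ attracts $p$ at a uniform rate and the eigenvalue $\nu$ remains isolated on odd functions $w$. Moreover $\tilde U(0,0)>0$, and $\partial_s\tilde K(0,0)\ne0$ by (22). It follows that

$$
K_2=-\frac{g_3}{2\nu}+O(1),\qquad U_2=O(1/\nu).
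$$

Since $1-r=\nu/\lambda$, we conclude that $\Delta=-g_3/(2\nu)+O(1)\to-\infty$.
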